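# A finite realization theorem for strict multiple categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every simply connected space with finitely many nonzero homotopy groups, all finitely generated, is homotopy equivalent to the classifying space of a *finite* strict multiple category. The same holds with a virtually polycyclic fundamental group. In particular, each $K(\mathbb Z,n)$ and each Postnikov section of a sphere is determined, with no truncation or completion, by finitely many finite composition tables. The proof rests on a resolution of spaces of cocycles by increasingly precise approximate cocycles, and on an analogue of Higman's embedding theorem for homotopy colimits.

**Résumé.** Nous montrons que tout $n$-type d'homotopie connexe dont les groupes d'homotopie sont virtuellement polycycliques est l'espace classifiant d'une catégorie multiple stricte finie.

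**Keywords.** Classifying spaces, Eilenberg–Mac Lane spaces, multiple categories, Postnikov towers, Theorem A, tilings.

## Introduction

### Homotopy types of strict higher categories

The Theorem A of Ara and Maltsiniotis [2] belongs to a programme that compares strict higher categories with homotopy types by means of classifying spaces. When the size of the categories is unrestricted, this comparison is now understood. Thomason [22] showed that small categories model all homotopy types. Fiore and Paoli [10] did the same for strict $m$-fold categories, and Gagna [11] for strict $n$-categories. The model structure on strict $n$-categories conjectured in [1] is constructed in the preprint [19].

In all these results the number of dimensions makes no difference, since ordinary categories already give everything. One may therefore ask what the higher cells are good for. We study this question for *finite* structures. An $m$-fold category is a set of $m$-dimensional cubes with $m$ compositions, which are strictly associative and unital and satisfy the interchange law. A *multiple category* is an $m$-fold category for some $m$. Strict $n$-categories are the $n$-fold categories satisfying a globularity condition, and the two resulting classifying spaces are equivalent [3].

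Which spaces are classifying spaces of finite structures? Finite posets give the finite complexes. Fiedorowicz [9] found a finite monoid with classifying space $S^2$, and Ben-Bassat [5] obtained every simply connected finite complex in this way. On the side of Postnikov towers, Loday [15] modelled connected $(n+1)$-types by $n$-fold categories in groups, and Ellis [8] showed that those with finite homotopy groups have finite algebraic models.

Infinite homotopy groups are harder to obtain. The standard models of $K(\mathbb Z,n)$ contain a copy of $\mathbb Z$ or of $\mathbb N$. Wall's models [23] have finitely many cells in each dimension, but require new attaching maps in infinitely many dimensions. The closest earlier work is that of Mnëv [18], who showed that circular permutations form a simplicial model of $K(\mathbb Z,2)$. That construction is tied to the geometry of the circle.

### The finite realization theorem

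Call a space *finitely realizable* if it is weakly equivalent to the classifying space of a finite multiple category. Call it *truncated* if its homotopy groups vanish in large degrees.

**Theorem.** *Every connected truncated space whose homotopy groups are virtually polycyclic is finitely realizable. In particular, a connected truncated space that is nilpotent, or has finite fundamental group, is finitely realizable if and only if its homotopy groups are finitely generated.*

The conclusion concerns the whole homotopy type. The finite multiple category attached to $K(\mathbb Z,3)$ has $\pi_3=\mathbb Z$, and all its other homotopy groups vanish. The theorem follows from a relative statement, in which the base need not be truncated.

**Theorem.** *Let $A$ be a finitely generated abelian group and let $n\ge1$. If the base of a fibration with fibre $K(A,n)$ is finitely realizable, then so is its total space.*

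Our multiple categories are not globular, and we make no claim about finite strict $n$-categories. Their number of directions depends on the space, and we have not tried to minimize it.

### Exact and approximate cocycles

A fibration with fibre $K(\mathbb Z^r,n)$ can be described by a family of compact polyhedra $X$ of cochains, cut out of tori by local linear conditions. These polyhedra are not unions of cubes. Discretizing the conditions gives a cubical neighbourhood $Y$ of $X$, which retracts onto $X$ but may have additional homology. Refining the grid only produces another neighbourhood of the same kind.

To remove the error we use the formula

$$X\simeq\operatorname{hocolim}\,(Y\leftarrow Y\amalg_XY\rightarrow Y),$$

in which each arrow is the identity on one copy of $Y$ and the retraction on the other. On the right, $X$ occurs only multiplied by an open $2$-cell. We substitute the formula into itself indefinitely, with finer and finer grids, and so push the error to infinite dimension. This is related to Mather's mapping torus trick [16] and to the Eilenberg swindle.

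### Towers and tilings

The $h$-th step of this process involves numbers with $O(h)$ digits, so the result is not yet finite. We show that any such tower which is computable in polynomial time can be absorbed into finitely many additional directions. The digits are stored along composable strings of cubes, and the conditions on them are checked by a tiling. The simulation of machines by tilings is classical [21]. The idea of placing a computation inside a finite algebraic object goes back to Higman [13], and was used in homotopy theory by Anick [4].

### Organization of the paper

The first section collects preliminaries. The second proves the realization theorem for towers. The third constructs the resolution by approximate solutions, for any stable system of linear conditions. The fourth applies it to Eilenberg–Mac Lane fibrations, and the fifth deduces the main theorem and some consequences. The tiling is built in the appendix.

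## 1. Preliminaries: multiple categories and homotopy colimits

**1.1.** We regard $\Delta$ as the category of nonempty finite totally ordered sets. Let $B$ be an $m$-simplicial set. An element $b\in B(V)$, where $V=(V_1,\dots,V_m)$, is called a *grid*. The elements of $B([0],\dots,[0])$ are the *objects* of $B$. For $S\subset\{1,\dots,m\}$, put $V_S=\prod_{i\in S}V_i$. A *vertex* of $b$ is an element $v\in V_1\times\dots\times V_m$. It has projections $v_S\in V_S$ and determines an object $b(v)$. The *classifying space* $|B|$ is the realization of the diagonal of $B$, or equivalently its iterated realization.

We say that $B$ is an *$m$-fold category* if it is the nerve of a category in each variable, the others being fixed. It is *finite* if $B([1],\dots,[1])$ is finite, in which case every $B(V)$ is finite.

**1.2.** The following operations preserve finite multiple categories.

(a) Taking the external product with the nerve of a finite category. In particular one can add a constant direction.

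(b) Equipping the grids with a labelling $V_S\to\Sigma$, for a fixed $S$ and a fixed finite set $\Sigma$. If $\Sigma$ is a poset, the labelling may be required to be monotone in one chosen variable.

(c) Keeping only the grids $b$ all of whose objects $b(v)$ lie in a given set.

(d) Replacing a variable $V_i$ by an ordinal sum $V_i'\star V_i''$ of two independent variables, or by $[0]\star V_i$.

For (b), the labellings form in each variable the nerve of a discrete category, of a codiscrete category or of a poset. For (d), one obtains nerves of disjoint unions of slices or coslices.

**1.3.** If $F$ is a contravariant functor from the category of grids of $B$ to spaces, we write $\int_BF$ for its homotopy colimit. We use the following standard facts ([7, Chapter XII], [14, §19.6], [20, §1]). The last two are forms of Quillen's Theorem A.

(a) If a multisimplicial set $C$, possibly in more variables, maps to $B$, and $C_b$ denotes its fibre over the grid $b$, then $|C|\simeq\int_B|C_b|$.

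(b) If $\rho:I\to J$ has weakly contractible slices $I/j$, then precomposition with $\rho$ preserves homotopy colimits of contravariant functors on $J$.

(c) A map of multisimplicial sets whose pullback to every representable is weakly contractible is a weak equivalence.

**1.4.** Every space is $(-2)$-connected, and a map is *$n$-connected* if its homotopy fibres are $(n-1)$-connected. A homotopy colimit of $n$-connected maps is $n$-connected. A map of double mapping cylinders which is a weak equivalence on the two ends and is $n$-connected on the middle term is $(n+1)$-connected. Both facts follow by attaching cells of dimension $>n$.

We identify a regular cell complex with its poset of cells. Let $P$ be a subcomplex of a product $A\times A'$ of such complexes. Its *fibre* $P_\alpha$ over a cell $\alpha$ of $A$ is the union of the cells $\alpha'$ with $\alpha\times\alpha'\subset P$. The complex $P$ is equivalent, over $A$, to the homotopy colimit of its fibres. Hence $P\to A$ is $(n+1)$-connected if all the fibres are $n$-connected.

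## 2. An abstract realization theorem: effective towers

*In this section, $B$ is a finite $m$-fold category.*

**2.1.** Let $\mathbb S$ be the poset of pairs $\sigma=(h,\varepsilon)$, with $h\ge0$ and $\varepsilon\in\{-,+\}$, in which $(h,\varepsilon)<(h',\varepsilon')$ if and only if $h<h'$. It is the poset of cells of the infinite globe. We call $h$ the *height* of $\sigma$. A *tower* is a contravariant functor $T$ from $\mathbb S$ to spaces. Its homotopy colimit is the double mapping cylinder of

$$T_{(0,-)}\longleftarrow\operatorname*{hocolim}_{h\ge1}T_{(h,\varepsilon)}\longrightarrow T_{(0,+)}.$$

**2.2.** Let $\Pi$ be the poset $0<*>1$ of cells of an interval. An *effective tower over $B$* is given by a polynomial $p$ with coefficients in $\mathbb N$ and by predicates

$$\Phi_\sigma\big(\beta,(w_S)_S\big),\qquad\sigma=(h,\varepsilon)\in\mathbb S.$$

Here $\beta$ is an object of $B$, and $w_S\in\Pi^{p(h)}$ for each $S\subset\{1,\dots,m\}$. We require that:

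- one algorithm decides $\Phi_\sigma$ in time polynomial in $h$;
- if $\sigma<\sigma'$, then $\Phi_{\sigma'}$ implies $\Phi_\sigma$ for the truncated words.

For a grid $b\in B(V)$, let $T_\sigma(b)$ be the set of families of maps $w_S:V_S\to\Pi^{p(h)}$ such that $\Phi_\sigma(b(v),(w_S(v_S))_S)$ holds at every vertex $v$. We order it componentwise. This poset is contravariant in $\sigma$ and in $b$.

**Theorem 2.3.** *For every effective tower over $B$, the space $\int_B\operatorname{hocolim}_\sigma T_\sigma$ is finitely realizable.*

We first construct a finite multiple category that can replace $\mathbb S$.

**2.4.** Let $M=\{0,1,2\}$, with addition truncated at $2$. For $L$ in $\Delta$, put $L^+=\{o\}\star L$. A simplex of the nerve of $M$ assigns to each edge a *type* in $M$. Let $G(L)$ be the set of $L^+$-simplices of this nerve whose first edge has nonzero type. Then $G$ is the nerve of the category with objects $1,2$ and arrows $t:x\to x+t$, for $t\in M$.

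The *word* of $g\in G(L)$ is the sequence of the nonzero types of its consecutive edges. Put

$$\rho(g)=\begin{cases}(k,+)&\text{if the word is }1^{k+1},\\ (k,-)&\text{if the word begins with }1^k2.\end{cases}$$

Degeneracies do not change $\rho$. Deleting a vertex either preserves $\rho$ or lowers its height.

A vertex of $L^+$ has *position* $i$ if the word leading from $o$ to it is $1^i$. The other vertices have no position. If $\rho(g)=(k,\varepsilon)$, the following statements are immediate.

(a) The two ends of an edge of type $0$ or $1$ either both have a position or both have none.

(b) The positions $0,\dots,k$ occur, and they are exactly the positions from which an edge of nonzero type starts.

(c) The edges of nonzero type starting from position $k$ all have type $1$ if $\varepsilon=+$, and all have type $2$ if $\varepsilon=-$.

Now let $c\ge1$, and let $g=(g_0,\dots,g_{c-1})$ be a grid of the external power $G^{\boxtimes c}$, with $\rho(g_a)=(k_a,\varepsilon_a)$. Put

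$$\rho(g)=(ck_a+a,\ \varepsilon_a),\quad\text{where }a\text{ minimizes }ck_a+a.$$

This defines a functor from the category of grids of $G^{\boxtimes c}$ to $\mathbb S$.

**Lemma 2.5.** *The slices of $\rho$ are weakly contractible.*

*Proof.* The slice over $\sigma$ is the category of grids of the subcomplex $E_\sigma\subset|G|^c$ on which $\rho\le\sigma$. Let $G^-\subset G$ consist of the simplices whose first edge has type $2$. The arrows of type $2$ form a natural transformation from the identity to the constant functor at the object $2$. So $G$ and $G^-$ are contractible, and therefore so are

$$E_{(0,+)}\cong|G|^{c-1}\quad\text{and}\quad E_{(0,-)}=|G^-|\times|G|^{c-1}.$$

A simplex whose first edge has type $1$ consists of some vertices of position $1$, possibly followed by a simplex of $G$. Hence $G$ is the pushout of $G^-\leftarrow G\to\Delta^0\star G$, where the left map replaces the first type by $2$. Thus $|G|$ is the union of $|G^-|$, a cone point, and an open cylinder $(0,1)\times|G|$, on which heights are raised by one.

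Apply this decomposition to the first factor of $|G|^c$, and then move that factor to the last place. The formula for $\rho$ shows that $E_{(h+1,\varepsilon)}$ is the double mapping cylinder of two maps

$$E_{(0,-)}\leftarrow E_{(h,\varepsilon)}\to E_{(0,+)}.$$

The lemma follows by induction on $h$. ∎

**2.6.** Order $\mathbb N^e$ by the largest coordinate and then lexicographically, so that each $[0,k]^e$ is an initial segment. We view an array indexed by $[0,k]^e$ as a word of length $(k+1)^e$.

Write the points of $\mathbb N^c$ as $z=(z_0,\dots,z_{c-1})$. For $0\le a<c$, let $P_{ck+a}$ be the point whose first $a$ coordinates are $k+1$ and whose other coordinates are $k$. These points form a path, whose step from $P_{ck+a}$ is in direction $a$.

A *tile set* is a finite set of labels together with, for each $t\in\{0,1\}^c$, a set of *legal* labellings of $\prod_a[0,t_a]$. A labelling of a box in $\mathbb N^c$ is legal if its restrictions to all sub-boxes of these shapes are legal.

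**Proposition 2.7.** *For every $e\ge1$ there is $c>e$ with the following property. Let $\Sigma$ and $R$ be finite sets. Let $F$ be a function from arrays $[0,k]^e\to\Sigma$, $k\ge0$, to $R$, computable in linear space and quadratic time. Then there is a tile set in which every label has an input in $\Sigma$, some labels are called initial, and some labels are marked with a direction and a value in $R$, such that:*

*(a) for every $x:\mathbb N^e\to\Sigma$, some legal labelling of $\mathbb N^c$ is initial at $0$ and has input $x(z_1,\dots,z_e)$ at each point $z$;*

*(b) in every legal labelling of a box, finite or infinite, which is initial at $0$ and has such inputs, the marked points are exactly the points $P_h$ of the box, and $P_{ck+a}$ has direction $a$ and value $F(x|_{[0,k]^e})$.*

*Proof.* See the appendix. ∎

**2.8.** Fix an effective tower. Choose $e$ such that $p(h)$ and the running time of $\Phi$ are $O((h+1)^e)$, and take $c$ from Proposition 2.7. Choose $q$ with $p(c(k+1))\le q(k+1)^e$ for all $k$.

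A symbol of $\Sigma$ will consist of an object of $B$ and, for each $S$, an element of $\Pi^q$. From an array on $[0,k]^e$ we read an object $\beta$, at the origin, and words $w_S$, by concatenation. Let $F$ list the $2c$ truth values of $\Phi_{(ck+a,\pm)}$, for $0\le a<c$, on the appropriate truncations of these words. Take the tile set associated with $F$.

A marked label with direction $a$ thus has two *verdicts*, namely the entries $(a,-)$ and $(a,+)$ of its value. We add one rule to the tile set.

$(\ast)$ *The successor of a marked label, in the direction of that label, is marked. If one of its verdicts is true, then both verdicts of the first label are true.*

By 2.7(b) and the monotonicity of $\Phi$, the labellings of 2.7(a) remain legal.

We now define a multisimplicial set $C'$ in variables $V_1,\dots,V_m,U,L_0,\dots,L_{c-1}$. A grid consists of:

- a grid $b\in B(V)$ and, for each $a$, an $L_a$-simplex of the nerve of $M$;
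- for each $S$, a map $x_S:V_S\times U\times L_1\times\dots\times L_e\to\Pi^q$, monotone in $U$;
- a map $\lambda$ from $\prod_iV_i\times U\times\prod_aL_a$ to the set of labels, with one extra label called *blank*.

By a *cube* we mean the choice of an edge, possibly degenerate, in each $L_a$. For each vertex $v$ of $b$ and each $u\in U$, we impose the following conditions.

1. The maps $x_S$ and $\lambda$ do not change along edges of type $0$.
2. The input of a nonblank label is given by $b(v)$ and the corresponding values of the $x_S$.
3. On a cube whose types all lie in $\{0,1\}$, the labels are all blank or form a legal labelling.
4. Suppose that the types $t_0,\dots,t_{c-1}$ of a cube are all nonzero, and that its first corner is marked with direction $a$. Then its verdict $+$ is true if $t_a=1$, and its verdict $-$ is true if $t_a=2$.

**Lemma 2.9.** *$C'$ is a finite multiple category.*

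*Proof.* Without conditions 1–4 this follows from 1.2. The conditions are stable under faces and degeneracies, and they treat each pair $(v,u)$ separately. It remains to see that they pass from two cubes $\kappa',\kappa''$, consecutive in a direction $L_a$, to their composite.

If one of the two has type $0$ in direction $a$, the composite has the same types and labels as the other. Otherwise the composite has type $2$ in direction $a$, and only condition 4 applies. It coincides with condition 4 for $\kappa'$, unless the first corner has direction $a$ and $\kappa'$ has type $1$ in that direction. In that case the first corner of $\kappa''$ is marked, by condition 3 and $(\ast)$. One of its verdicts is true, by condition 4 for $\kappa''$. So both verdicts at the first corner of $\kappa'$ are true, by $(\ast)$. ∎

*Proof of Theorem 2.3.* Replace each $L_a$ by $L_a^+$ in $C'$. Keep the grids in which the edges from $o$ to $L_a$ have nonzero type for every $a$, and all the labels at $(o,\dots,o)$ are initial. By 1.2 this gives a finite multiple category $C$. It maps to $B\boxtimes G^{\boxtimes c}$. Its fibre over $(b,g)$ is the nerve, in the variable $U$, of the set of admissible pairs $(x,\lambda)$, preordered by $x=(x_S)$.

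Write $\rho(g)=(h,\varepsilon)$ and $k=\lfloor h/c\rfloor$. The positions $0,\dots,k$ occur in every direction. Reading $x_S$ on $[0,k]^e$ and truncating gives maps $w_S:V_S\to\Pi^{p(h)}$. We claim that a family $x$ satisfying condition 1 extends to an admissible pair if and only if $(w_S)\in T_{\rho(g)}(b)$.

The tuples of positions form a box in $\mathbb N^c$. By 2.4(b), a cube with nonzero types starts at $P_{h'}$ if and only if $h'\le h$. For $h'=h$, its type in the direction of the path is determined by $\varepsilon$, as in 2.4(c).

Suppose that $\lambda$ exists. For each $v$, it is a legal labelling of this box, and its verdicts are correct by 2.7(b). Condition 4 at $P_h$ then says that $\Phi_{(h,\varepsilon)}$ holds at $v$.

Conversely, suppose that this predicate holds at every $v$. For each $v$, extend the inputs to $\mathbb N^e$, restrict the labelling of 2.7(a) to the box, and make all the other labels blank. Condition 3 holds by 2.4(a). Condition 4 asks only for $\Phi_{(h,\varepsilon)}$ and for predicates of smaller height, which follow from it. This proves the claim.

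The fibre is therefore equivalent, as a preordered set, to the product of $T_{\rho(g)}(b)$ with a power of $\Pi$, corresponding to the unread entries of $x$. Since $\Pi$ is contractible, reading is a weak equivalence from the fibre to $T_{\rho(g)}(b)$. It is natural in $(b,g)$, because a vertex that has a position in a face of $g_a$ has the same position in $g_a$. By 1.3(a), 1.3(b) and Lemma 2.5,

$$|C|\simeq\operatorname*{hocolim}_g\int_BT_{\rho(g)}\simeq\operatorname*{hocolim}_\sigma\int_BT_\sigma.\qquad∎$$

## 3. A realization theorem for stable linear systems

*In this section, $B$ is again a finite $m$-fold category. We write $\mathbb T=\mathbb R/\mathbb Z$, and $\|\cdot\|$ for the distance to $0$ in $\mathbb T$. Products carry the supremum metric.*

**3.1.** A *linear system over $B$* consists of a finite set $I_S$ for each $S\subset\{1,\dots,m\}$ and, for each object $\beta$, a finite list of constraints

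$$\|\ell(x)-\theta\|\le t\qquad\text{on }x\in\mathbb T^{\coprod_SI_S}.$$

Here $\ell$ is a linear form with integer coefficients, $\theta$ and $t$ are rational, and $0\le t\le1/8$.

For a grid $b\in B(V)$, put $I=\coprod_SV_S\times I_S$. Each vertex $v$ gives a projection $\mathbb T^I\to\mathbb T^{\coprod_SI_S}$, along which we pull back the constraints of $b(v)$. Let $X(b)\subset\mathbb T^I$ be the set of common solutions. It is contravariant in $b$. The *defect* $d_b(x)$ is the least $\tau\ge0$ such that all these constraints hold at $x$ with $t+\tau$ in place of $t$.

The system is *stable* if there is $K\ge1$, independent of $b$, such that every $x$ with $d_b(x)\le1/K$ is within distance $Kd_b(x)$ of a point of $X(b)$.

**Theorem 3.2.** *For every stable linear system over $B$, the space $\int_BX$ is finitely realizable.*

**3.3.** Enlarge $K$ so that all the forms $\ell$ are $K$-Lipschitz. Put

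$$\eta_i=8^{-i}\eta_0,\qquad\tau_i=4K\eta_i,\qquad R_i=2K\tau_i,$$

where $\eta_0$ is a power of $1/2$ so small that $100KR_0\le1$. We shall use the inequalities

$$\tau_{i+1}\le K\eta_i,\qquad K\tau_i+\eta_i\le R_i,\qquad2\eta_i+4R_{i+1}\le R_i.$$

Fix a grid $b$ and an element $\sigma=(h,\varepsilon)$ of $\mathbb S$. Consider the product complex with coordinates

$$y_i,\ y_i'\in\mathbb T^I,\quad s_i\in[0,1]\quad(0\le i\le h),\qquad r_i\in[0,1]\quad(0\le i<h).$$

The coordinates of $y_i$, $y_i'$ and $s_i$ are subdivided at the multiples of $\eta_i$. The coordinate $r_i$ has only the three cells $0,1,*$.

Given a cell, let $j$ be the least index with $r_j\ne*$, and put $j=h$ if there is none. When $j<h$, the *anchor* is $y_j$ if $r_j=0$, and $y_j'$ if $r_j=1$. We call $y_i$ *good* if $d_b(y_i)\le\tau_i$ throughout the cell, and likewise for $y_i'$.

Let $T_\sigma(b)$ be the set of cells satisfying the following conditions. All the equations and inequalities in $y,y',s$ are required throughout the closed cell.

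- **(A)** For $i\le j$, we have $|y_i-y_i'|\le2R_i$. For $i>j$, both $y_i$ and $y_i'$ are within $R_j+\tau_i$ of the anchor.
- **(B)** For $i<h$, we have $s_i=0$, and both $y_i$ and $y_i'$ are good. If $\varepsilon=-$, then $s_h=0$ and $y_h$ is good. If $\varepsilon=+$, then $y_h'$ is good, and either $s_h=1$ or $y_h$ is good.
- **(C)** For $i<h$, we have $|y_i'-p_{i+1}|\le2\eta_i$ if $r_i\in\{0,*\}$, and $|y_i-p_{i+1}|\le2\eta_i$ if $r_i\in\{1,*\}$.

In (C), the point $p_i=(1-s_i)y_i+s_iy_i'$ is taken on the short segment between $y_i$ and $y_i'$, which exists by (A).

**Lemma 3.4.** *The sets $T_\sigma(b)$ are subcomplexes, on which all the $y_i,y_i'$ are within $4R_0$ of $p_0$. They form an effective tower over $B$.*

*Proof.* We show, by descending induction on $i\le j$, that $y_l$ and $y_l'$ are within $4R_i$ of $p_i$ for all $l\ge i$. For $i=j$ this follows from (A). For $i<j$ we have $r_i=*$. By (C) and the induction hypothesis, the points $y_l,y_l'$ with $l>i$ are then within

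$$2\eta_i+4R_{i+1}\le R_i$$

of both $y_i=p_i$ and $y_i'$. This completes the induction.

The same estimate shows that (A) persists when some $r_i=*$ with $i<j$ is replaced by $0$ or $1$. All the other cases of stability under faces are immediate. The conditions also persist when the variables of largest index are forgotten, so we have a tower.

A cyclic Gray code identifies the face poset of a circle with $2^N$ edges, for $N\ge2$, with a full subposet of $\Pi^N$. It can be decoded in time polynomial in $N$, and it serves for subdivided intervals as well. Code the variables in the order of their indices, with padding, placing $r_{i-1}$ with the variables of index $i$. The global variables $s_i$ and $r_i$ go into the word indexed by $S=\varnothing$. The words have length $O((h+1)^2)$.

Once the cells of the global variables are fixed, (A)–(C) form a conjunction of conditions, each visible at a single vertex of $b$. At a vertex there are $O(h+1)$ of them. Each involves a bounded number of real coordinates and can be checked at the corners of the cell, by arithmetic on $O(h+1)$ digits. Hence the tower is effective. ∎

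**3.5.** Put $X^+(b)=\{x: d_b(x)\le\tau_0\}$. If $\nu$ assigns an integer to each constraint of $b$, define on $\mathbb R^I$

$$d_\nu(x)=\max\big(0,\ \max(|\ell(x)-\theta-\nu|-t)\big),$$

where the inner maximum runs over the constraints. This function is convex and $K$-Lipschitz.

The preimage of $X^+(b)$ in $\mathbb R^I$ is the disjoint union of the convex sets $X_\nu^+=\{d_\nu\le\tau_0\}$. Within distance $5R_0$ of $X_\nu^+$ we have $d_b=d_\nu$, because $1/8+\tau_0+5KR_0<1/2$. By stability, each $x\in X_\nu^+$ is therefore within $Kd_\nu(x)$ of the convex set $X_\nu=\{d_\nu=0\}$. In particular $X_\nu$ is nonempty whenever $X^+_\nu$ is, and the inclusion $X(b)\subset X^+(b)$ is a weak equivalence.

By (B) and convexity, $p_0$ takes its values in $X^+(b)$. So it defines a map, natural in $b$,

$$p_0:\operatorname*{hocolim}_\sigma T_\sigma(b)\longrightarrow X^+(b).$$

The next proposition is the central step of the paper.

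**Proposition 3.6.** *This map is a weak equivalence.*

*Proof.* Pull the map back along the covering $\mathbb R^I\to\mathbb T^I$. A lift of $p_0$ determines nearby lifts of all the $y_i,y_i'$, by Lemma 3.4. The part lying over $X_\nu^+$ is thus defined by (A)–(C) in $\mathbb R^I$, with $d_\nu$ in place of $d_b$. Fix $\nu$ with $X_\nu\neq\varnothing$. We must show that this part is weakly contractible.

For $k\ge0$, perform the same construction using only the variables of index at least $k$. Let $Z^k$ be the resulting homotopy colimit over the elements of $\mathbb S$ of height at least $k$. Call a closed box $\Omega\subset\mathbb R^I$ *admissible* if it meets $X_\nu$ and has diameter at most $2R_0$. For such a box, define $Z^k(\Omega)$ in the same way, with (A) replaced by:

- **(A$_\Omega$)** For every $i$, both $y_i$ and $y_i'$ are within $\tau_i$ of $\Omega$.

We prove by induction on $n\ge-2$ that all the spaces $Z^k$ and $Z^k(\Omega)$ are $n$-connected. Assume this for some $n$, and let $Z$ be one of them. When $Z=Z^k$, we put $\Omega=\mathbb R^I$ in the formulas that follow.

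Let $Y$ be the union of the cells of mesh $\eta_k$ on which $d_\nu\le\tau_k$ and $\operatorname{dist}(\cdot,\Omega)\le\tau_k$. It contains the nonempty convex set

$$W=\{x: d_\nu(x)\le\tau_k-K\eta_k,\ \operatorname{dist}(x,\Omega)\le\tau_k-\eta_k\}.$$

By 2.1, $Z$ is the double mapping cylinder of $T_-\leftarrow Q\to T_+$, where $T_\pm$ are the two complexes of height $k$ and $Q$ is the homotopy colimit of the others. The coordinate $r_k$ exhibits $Q$ as a double mapping cylinder $Q_0\leftarrow Q_*\to Q_1$.

*The two ends.* The maps $y_k:T_-\to Y$ and $y_k':T_+\to Y$ are weak equivalences. Indeed, for a cell $\alpha$ of $Y$, the cells that (A) or (A$_\Omega$) allows for the other point form a box $D_\alpha$ containing $\alpha$. The fibres of the two maps over $\alpha$ are

$$D_\alpha\qquad\text{and}\qquad\big(D_\alpha\times\{1\}\big)\cup\big((D_\alpha\cap Y)\times[0,1]\big).$$

Both are contractible, and 1.4 applies.

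*The points constrained by* (C). Fix a cell in the variables of index $>k$ that satisfies the conditions on those variables. On it, $p_{k+1}$ varies by at most $2\eta_{k+1}\le\eta_k$. By convexity, the defect of $p_{k+1}$ and its distance to $\Omega$ are at most $\tau_{k+1}\le K\eta_k$. Consequently, the cells of mesh $\eta_k$ which stay within $2\eta_k$ of $p_{k+1}$ form a nonempty box, and this box is contained in $W$. So a point of index $k$ constrained by (C) is automatically good and within $\tau_k$ of $\Omega$.

*The term $Q_*$.* Here both points are constrained by (C), and $|y_k-y_k'|\le4\eta_k\le2R_k$. Forgetting them is a weak equivalence onto $Z^{k+1}$ or $Z^{k+1}(\Omega)$. So $Q_*$ is $n$-connected.

*The term $Q_0$.* Here only $y_k'$ is constrained by (C). We compute the fibre of $y_k:Q_0\to Y$ over a cell $\alpha$. If $Z=Z^k(\Omega)$, forgetting $y_k'$ identifies this fibre, up to weak equivalence, with $Z^{k+1}(\Omega)$. If $Z=Z^k$, the anchor is $y_k$. Condition (A) for the indices $>k$ then becomes (A$_{\Omega_\alpha}$), where

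$$\Omega_\alpha=\{x:|x-y|\le R_k\text{ for all }y\in\alpha\}.$$

This box is admissible, by stability and the inequality $K\tau_k+\eta_k\le R_k$. The remaining part of (A) is automatic, since

$$|y_k-y_k'|\le R_k+\tau_{k+1}+2\eta_k\le2R_k.$$

So the fibre is equivalent to $Z^{k+1}(\Omega_\alpha)$. In both cases it is $n$-connected, and hence $y_k:Q_0\to Y$ is $(n+1)$-connected. In the same way, $y_k':Q_1\to Y$ is $(n+1)$-connected.

*Conclusion.* Let $Q'$ be the double mapping cylinder of

$$Y\times W\leftarrow W\times W\to W\times Y.$$

The pair $(y_k,y_k')$ defines a map $Q\to Q'$. It is $(n+1)$-connected on each of the three terms, and therefore is $(n+1)$-connected. Let $Z'$ be the double mapping cylinder of the two projections $Y\leftarrow Q'\to Y$. By 1.4, the induced map $Z\to Z'$ is $(n+2)$-connected.

Since $W$ is contractible, we may replace it by one of its points. Then $Z'$ becomes the homotopy pushout of $Y\leftarrow Y\vee Y\to Y$. This diagram is the wedge of $Y\leftarrow Y\to*$ and $*\leftarrow Y\to Y$, so $Z'$ is contractible. Hence $Z$ is $(n+1)$-connected. This completes the induction, and shows that $Z^0$ is weakly contractible. ∎

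*Proof of Theorem 3.2.* By 3.5 and Proposition 3.6,

$$\int_BX\simeq\int_BX^+\simeq\int_B\operatorname*{hocolim}_\sigma T_\sigma.$$

The last space is finitely realizable, by Lemma 3.4 and Theorem 2.3. ∎

## 4. A realization theorem for Eilenberg–Mac Lane fibrations

*In this section, $B$ is a connected finite $m$-fold category with diagonal $D$. We fix a fibration $E\to|B|$ with fibre $K(A,n)$, where $n\ge1$ and the abelian group $A$ is either finite or free of finite rank.*

**4.1.** Such a fibration is classified by a local system $\mathcal A$ on $D$, with fibres isomorphic to $A$, and a class in $H^{n+1}(D;\mathcal A)$. Let $\kappa$ be a normalized cocycle representing this class. Then $E$ is equivalent to the realization of the simplicial set

$$E_q=\{(x,\gamma): x\in D_q,\ \gamma\in C^n(\Delta^q;x^*\mathcal A),\ \delta\gamma=x^*\kappa\}$$

(see [12, Chapter VI, §§4–5]). All cochains are normalized. The value of a cochain on a simplex lies in the fibre over its first vertex, and we identify each fibre with $A$ once and for all. Since $D$ is finite in each degree, $\kappa$ takes finitely many values, and only finitely many automorphisms of $A$ occur as transport along an edge.

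**4.2.** We first make cochains into labellings in the sense of 1.2. Replace each variable $V_i$ of $B$ by $V_{i,0}\star\dots\star V_{i,n+2}$. This gives a finite multiple category $B'$ in the variables $V=(V_{i,j})$.

Put $P_j=\prod_iV_{i,j}$. Let $J(V)$ be the join of the discrete sets $P_0,\dots,P_{n+2}$, with its vertices ordered by the index $j$. It lies in the nerve of the poset $\prod_i(V_{i,0}\star\dots\star V_{i,n+2})$. So a grid $b\in B'(V)$ defines a map $J(V)\to D$, along which we pull back $\mathcal A$ and $\kappa$.

For a nonempty $T\subset\{0,\dots,n+2\}$, the simplices of $J(V)$ with one vertex in each $P_j$, $j\in T$, form the set $V_S$, where $S=\{1,\dots,m\}\times T$. Thus a cochain is a family of labellings. Moreover, the maximal simplices of $J(V)$ are the vertices $v$ of $b$, and the object $b(v)$ determines $\mathcal A$ and $\kappa$ on the simplex $v$.

Being a join of $n+3$ nonempty sets, $J(V)$ is $(n+1)$-connected. Put

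$$O(b)=\{\gamma\in C^n(J(V);\mathcal A):\delta\gamma=\kappa\}.$$

**Proposition 4.3.** *We have $\int_{B'}O\simeq E$.*

*Proof.* The diagonal of $B'$ is the $(n+3)$-fold edgewise subdivision $\operatorname{sd}D$. Edgewise subdivision does not change realizations [6, Lemma 1.1].

Let $J^1[q]=J([q],\dots,[q])$. Let $J^2[q]$ be the join of $n+3$ copies of the discrete set $[q]$, and let $J^3[q]$ be the simplex on $[q]\star\dots\star[q]$. There are natural inclusions $J^1\supset J^2\subset J^3$, the first being diagonal in $i$. A $q$-simplex of $\operatorname{sd}D$ maps all three compatibly to $D$.

Let $E^t_q$ consist of such a simplex together with a primitive of $\kappa$ on $J^t[q]$. Then $|E^1|\simeq\int_{B'}O$ and $E^3=\operatorname{sd}E_\bullet$. It suffices to show that the restrictions $E^1\to E^2\leftarrow E^3$ are weak equivalences.

On $J^t[q]$ we can trivialize $\mathcal A$ and choose a primitive of $\kappa$. Hence $E^t\to\operatorname{sd}D$ is a fibre bundle, whose fibre is the simplicial group $Z^n(J^t[\bullet];A)$. There are exact sequences

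$$0\to A\to C^0(J^t[\bullet];A)\to\dots\to C^{n-1}(J^t[\bullet];A)\to Z^n(J^t[\bullet];A)\to0.$$

The simplicial groups of cochains are contractible. For $t=1,2$, they are finite products of diagonals of multisimplicial sets which are nerves of nonempty codiscrete categories in one variable. For $t=3$, they are subdivisions of the contractible groups $C^r(\Delta^\bullet;A)$. The restrictions are the identity on $A$, so they are weak equivalences on the fibres, and therefore on the total spaces. ∎

*In 4.4–4.7, the group $A$ is $\mathbb Z^r$. Real cochains have coefficients in $\mathcal A\otimes\mathbb R$ and carry the supremum norm.*

**Lemma 4.4.** *There is a constant $L$, independent of $b$, such that for $1\le q\le n+1$ every real $q$-cocycle $z$ on $J(V)$ has a primitive of norm at most $L|z|$.*

*Proof.* Choose points $u_j\in P_j$. Every vertex is joined to $u_0$ by at most two edges. So trivializing $\mathcal A$ changes norms by a bounded factor, and we may assume that the coefficients are constant.

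For a simplex $\alpha$, let $J_\alpha$ be the full subcomplex on the $u_j$ and the vertices of $\alpha$. It is a join of $n+3$ sets with one or two elements. Hence it is $(n+1)$-connected, and only finitely many such complexes occur. By induction on $\dim\alpha\le n+1$, choose a chain $\mathsf s\alpha$ in $J_\alpha$ with

$$\partial\mathsf s\alpha=\alpha-\mathsf s\partial\alpha,$$

where the right side is read as $\alpha-u_0$ when $\alpha$ is a vertex. The sum of the absolute values of its coefficients can be bounded in terms of $n$ alone. Then $z\circ\mathsf s$ is the required primitive. ∎

**4.5.** By Lemma 4.4, there is an integer $H\ge1$ such that, for every $b$, the cocycle $\kappa$ has a real primitive $\omega_0$ with $|\omega_0|\le H-1$. Let $X(b)$ be the space of pairs

$$a\in C^{n-1}(J(V);\mathcal A\otimes\mathbb T),\qquad\omega\in C^n(J(V);\mathcal A\otimes\mathbb R)$$

such that

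$$|\omega|\le H,\qquad\delta\omega=\kappa,\qquad\delta a=\omega\bmod1.$$

**Lemma 4.6.** *We have $\int_{B'}X\simeq\int_{B'}O$.*

*Proof.* Let $\widetilde X(b)$ consist of the pairs $(\gamma,\tilde a)$, where $\gamma\in O(b)$ and $\tilde a$ is a real $(n-1)$-cochain with $|\gamma+\delta\tilde a|\le H$. For fixed $\gamma$, these $\tilde a$ form a convex set. It is nonempty, because $\omega_0-\gamma$ is a coboundary. So $\widetilde X(b)\to O(b)$ is a weak equivalence.

The map $(\gamma,\tilde a)\mapsto(\tilde a\bmod1,\ \gamma+\delta\tilde a)$ is a natural principal covering $\widetilde X(b)\to X(b)$, with group $C^{n-1}(J(V);\mathcal A)$. Taking singular complexes gives a map of multisimplicial sets over $B'$. Pull it back to a representable, lift the given singular simplex, and trivialize $\mathcal A$. The pullback becomes the product of the representable with $V\mapsto C^{n-1}(J(V);A)$, which is contractible as in 4.3. We conclude by 1.3(c) and 1.3(a). ∎

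**Lemma 4.7.** *The spaces $X(b)$ are the solution sets of a stable linear system over $B'$.*

*Proof.* Choose an integer $\mu\ge16H$ such that $|\delta\omega-\kappa|\le\mu/2$ whenever $|\omega|\le2H$. Use as coordinates $a$ and $g=\omega/\mu\bmod1$. Then $X(b)$ is defined by the coordinatewise constraints

$$\|g\|\le H/\mu,\qquad\|\delta g-\kappa/\mu\|\le0,\qquad\|\delta a-\mu g\|\le0.$$

By 4.2, these form a linear system.

Let $(a,g)$ have defect $\tau$. In what follows, $\tau$ is small and all the constants are independent of $b$. Lift $g$ to $\omega/\mu$, with $|\omega|\le H+\mu\tau$. Then $|\delta\omega-\kappa|\le\mu\tau$. By Lemma 4.4, there is $\omega_1$ with $\delta\omega_1=\kappa$ and $|\omega_1-\omega|=O(\tau)$.

Next, $\delta a-\omega_1$ lifts to a real cochain $z$ with $|z|=O(\tau)$. The cochain $\delta z$ is integral and small, so it vanishes. By Lemma 4.4 again, we can move $a$ by $O(\tau)$ to a cochain $a_1$ with $\delta a_1=\omega_1\bmod1$.

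Finally, $|\omega_1|\le H+\lambda$, where $0\le\lambda\le1$ and $\lambda=O(\tau)$. Write $\omega_1-\omega_0=\delta w$ with $|w|\le2HL$. The pair

$$\big(a_1-\lambda w,\ (1-\lambda)\omega_1+\lambda\omega_0\big)$$

satisfies both equations of 4.5. Its second component has norm at most

$$(1-\lambda)(H+\lambda)+\lambda(H-1)=H-\lambda^2.$$

So it is a point of $X(b)$, at distance $O(\tau)$ from $(a,g)$. ∎

**Proposition 4.8.** *The space $E$ is finitely realizable.*

*Proof.* If $A$ is finite, the pairs $(b,\gamma)$ with $\gamma\in O(b)$ form a finite multiple category, by 4.2 and 1.2, and Proposition 4.3 applies. If $A$ is free, then $E\simeq\int_{B'}X$ by 4.3 and 4.6. We conclude by Lemma 4.7 and Theorem 3.2. ∎

## 5. The finite realization theorem

**Theorem 5.1.** *Let $A$ be a finitely generated abelian group and let $n\ge1$. If the base of a fibration with fibre $K(A,n)$ is finitely realizable, then so is its total space.*

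*Proof.* After adding constant directions, we can form finite disjoint unions of finite multiple categories. So we may assume that the base is connected. The torsion subgroup $A_t$ is characteristic in $A$. Reducing the cochains of 4.1 modulo torsion factors the fibration into two fibrations, with fibres $K(A_t,n)$ and $K(A/A_t,n)$. Apply Proposition 4.8 twice. ∎

**Theorem 5.2.** *Every connected truncated space whose homotopy groups are virtually polycyclic is finitely realizable.*

*Proof.* Let $\pi$ be the fundamental group, and let $\pi'$ be a polycyclic normal subgroup of finite index. The space $K(\pi/\pi',1)$ is the classifying space of a finite category. The derived series of $\pi'$ is finite, consists of normal subgroups of $\pi$, and has finitely generated abelian quotients. So $K(\pi,1)$ is obtained from $K(\pi/\pi',1)$ by finitely many fibrations as in Theorem 5.1, with $n=1$. The Postnikov tower then leads from $K(\pi,1)$ to the given space through finitely many further such fibrations. ∎

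**Corollary 5.3.** *Let $X$ be a connected truncated space which is nilpotent or has finite fundamental group. Then $X$ is finitely realizable if and only if its homotopy groups are finitely generated.*

*Proof.* Finitely generated nilpotent groups are polycyclic, so the condition is sufficient by Theorem 5.2. Conversely, a finitely realizable space is equivalent to a complex with finite skeleta, and so is each of its finite covers. A nilpotent space with finitely generated homology groups has finitely generated homotopy groups [17, Theorem 4.5.2]. Apply this to $X$ or to its universal cover. ∎

The corollary covers all the spaces $K(\mathbb Z,n)$, and all the Postnikov sections of spheres, of $BU$ and of $BO$. Theorem 5.1 also gives spaces which are in general neither truncated nor finite-dimensional.

**Corollary 5.4.** *If $X$ is a connected finite complex with finite fundamental group, then its $n$-connected cover $X\langle n\rangle$ is finitely realizable for every $n\ge1$.*

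*Proof.* The universal cover of $X$ is a finite complex, so it is equivalent to the nerve of a finite poset. For $n\ge2$, the map $X\langle n\rangle\to X\langle n-1\rangle$ has fibre $K(\pi_nX,n-1)$, and $\pi_nX$ is finitely generated. ∎

**Corollary 5.5.** *Each space in 5.2 and 5.4 is equivalent to the realization of a simplicial set which is finite in each degree and is $d$-coskeletal for some $d$.*

*Proof.* An $m$-fold category is $2$-coskeletal in each variable. So a grid of shape $([q],\dots,[q])$ is a compatible family of grids of shapes $(T_1,\dots,T_m)$, where the $T_i\subset[q]$ have at most three elements. Each of these lies in the diagonal simplex on $T_1\cup\dots\cup T_m$. Hence the diagonal is $3m$-coskeletal. ∎

## Appendix A. Tilings and computations

This appendix proves Proposition 2.7.

**A.1.** The *snake order* on $[0,k]^e$ is defined recursively. The last coordinate increases, and each slice is traversed in its own snake order, forwards or backwards according to the parity of that coordinate. Consecutive points are adjacent. Suppose that we know the parities of the coordinates of a point, and which of them equal $0$ or $k$. Then we know whether the point is first or last, and in which directions its predecessor and successor lie.

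**A.2.** Give a one-tape Turing machine an array on $[0,k]^e$, listed in snake order together with these parity and boundary indications. It can sort the array into the order of 2.6 and compute $F$. This takes space $O((k+1)^e)$ and time $O((k+1)^f)$, for an integer $f\ge1$ which depends only on $e$. Only the implied constants depend on $\Sigma$ and $F$. Put $c=1+e+f$.

Group tape cells into blocks and steps into batches of a sufficiently large fixed size. We obtain a nearest-neighbour cellular automaton on $(k+1)^e$ cells. It starts from the input symbols and the indications, and its first cell displays the value of $F$ after $(k+1)^f-1$ steps. For $k=0$, this value is read directly from the single input symbol.

**A.3.** Besides its input, a label has three layers.

*Coordinates.* This layer is meant to record $\min(z_a,2)$ and the parity of $z_a$ for each $a$, as well as each difference $z_a-z_{a'}$ clipped to $[-2,2]$. A label is initial if all these records are zero. Along an edge in direction $a$, the records of $z_a$ are incremented, and those of the other coordinates are preserved. A clipped difference is computed from the clipped coordinates when one of the two is zero, and it is preserved along the diagonal of each square in the directions $a,a'$.

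By induction, these records are correct in any legal box which is initial at $0$. They determine whether $z$ is a point $P_{ck+a}$, and if so the value of $a$. We declare exactly such labels to be marked, with direction $a$. The records also determine whether $z$ belongs to the *slab*

$$\{k\}\times[0,k]^e\times[0,k]^f,\qquad k=z_0,$$

and, if it does, which of its coordinates equal $0$ or $k$.

*Computation.* In a slab, the snake order on $[0,k]^e$ serves as the tape, and the snake order on $[0,k]^f$ serves as time. A label records a state of the automaton and the states of its neighbours on the tape. The rules require agreement along the tape, the prescribed states at the first time, and the transition rule along time. By A.1, these are conditions on single labels and on edges. A label also records an element of $R$. This element is constant along the edges of the slab, and it agrees with the value displayed by the first cell at the last time.

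*Values.* The value of the marked point $P_{ck}=(k,\dots,k)$ is the element of $R$ recorded by its slab. For $a<c-1$, the value is copied from $P_{ck+a}$ to $P_{ck+a+1}$.

**A.4.** Given $x:\mathbb N^e\to\Sigma$, record the true coordinates and the true computation in every slab. The result is a legal labelling, which proves 2.7(a). Conversely, a box containing $0$ and $P_{ck+a}$ contains the whole $k$-th slab, as well as the path from $P_{ck}$ to $P_{ck+a}$. The rules force the true computation on that slab, and they carry its result along the path. This proves 2.7(b). ∎
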